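\documentclass[reqno,11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\FS}{{\rm FS}}
\DeclareMathOperator{\diag}{diag}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{corr}[prop]{Corollary}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\title[Divergence and rigidity of Bergman expansions]{Divergence and rigidity of semiclassical Bergman expansions on projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Bergman coefficients of a real analytic K\"ahler metric grow at most factorially. We prove that on $\PP^n$ this rate is attained, at almost every point, by every metric other than the Fubini--Study ones whose potential extends holomorphically and nondegenerately beyond half of the Grauert tube. The class includes all entire potentials, and no smallness or symmetry is assumed. For this class we obtain, in all dimensions, the conjecture of Lu and Tian on the logarithmic term of the Szeg\H{o} kernel and Ramadanov's conjecture for circular domains. The proof combines a character identity with an injectivity theorem for normal operators of infinite order.
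\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq1$ and $N=n+1$, and let $dz$ be the invariant probability measure on the unit sphere $S\subset\CC^N$. Functions on $\PP^n$ will be viewed as functions on $\CC^N\setminus\{0\}$ that are constant on complex lines. Given a real valued $\Phi\in C^\infty(\PP^n)$, we put
\[
Q(z)=|z|^2e^{\Phi(z)},\qquad \omega=\tfrac i2\partial\overline\partial\log Q,\qquad J=\omega^n/\omega_\FS^n,
\]
and assume that $\omega$ is a K\"ahler form. Up to a constant factor, every K\"ahler form on $\PP^n$ arises in this way. It is a Fubini--Study form, that is, a pullback of $\omega_\FS$ by an automorphism, exactly when $Q$ is a Hermitian form.

We also fix a positive $\mu\in C^\infty(\PP^n)$, the usual choice being $\mu=J$. Let $H_k$ be the space of homogeneous polynomials of degree $k$ with the norm $\bigl(\int_S|f|^2Q^{-k}\mu\,dz\bigr)^{1/2}$, and let $K_k(x,y)$ be its reproducing kernel. By the theorem of Catlin \cite{Ca99} and Zelditch \cite{Ze98} (see also \cite{BBS08}), we have in every $C^m$ norm
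\begin{equation}\label{expansion}
K_k(z,z)\,Q(z)^{-k}\sim\sum_{j=0}^\infty a_j(z)\,k^{n-j},\qquad a_0=\frac{J}{n!\,\mu},\qquad k\to\infty .
\end{equation}

Upper bounds for the \emph{Bergman coefficients} $a_j$ are well understood. For real analytic data, Rouby, Sj\"ostrand and V\~u Ng\d{o}c \cite{RSV20} and Deleporte \cite{De21} proved that $|a_j|\leq C^{j+1}j!$; see \cite{HX21} for another proof. Xiong and Xu \cite{XX24} obtained the bound $C^{j+1}j!^{2s-1}$ for Gevrey weights of order $s$, and constructed a weight for which the exponent cannot be lowered. Such an example does not tell us what happens for a given metric.

The opposite extreme is that of a terminating expansion. Lu and Tian \cite{LT04} showed that, for $\mu=J$, we have $a_j=0$ for all $j>n$ if the Szeg\H{o} kernel of the unit circle bundle has no logarithmic term. The converse is proved in \cite{EXX26,PS26}. They conjectured that on $\PP^n$ this happens only for Fubini--Study metrics, and they proved it for $n=1$ and for metrics near $\omega_\FS$. A particular family on $\PP^2$ was treated in \cite{Uc14}, and local rigidity results on Hermitian symmetric spaces appear in \cite{LPZ26,LS26}. The conjecture is modelled on that of Ramadanov \cite{Ra81} for the Bergman kernel of a strictly pseudoconvex domain, which is known to hold in $\CC^2$ \cite{Gr87}.

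These results lead to two questions.
\begin{itemize}
\item[(a)] For which metrics is the factorial bound attained? In particular, when does the series in \eqref{expansion} diverge?
\item[(b)] Does the rigidity predicted by Lu and Tian persist far from $\omega_\FS$?
\end{itemize}

We answer both for weights with a sufficiently large domain of holomorphy. Write $\langle x,y\rangle=\sum x_i\overline{y_i}$. The Fubini--Study distance and the Grauert tubes of $\PP^n$ are
\[
d(x,y)=\arccos\frac{|\langle x,y\rangle|}{|x||y|},\qquad T_r=\{(x,y):d(x,y)<r\},\qquad 0<r\leq\frac\pi2 .
\]
A function is \emph{sesquiholomorphic} if it is holomorphic in $x$ and antiholomorphic in $y$. We say that a function $F$ on $\PP^n$ \emph{extends to} $T_r$ if it is the restriction to $x=y$ of a sesquiholomorphic function on $T_r$, which we again denote by $F$. If $\Phi$ extends to $T_r$, then so does $J$. Our hypothesis is the following.
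\begin{itemize}
\item[(H)] \emph{There are $0<r_2\leq r_1\leq\pi/2$ with $r_1+r_2>\pi/2$ such that $\Phi$ and $\mu$ extend to $T_{r_1}$, and the extensions of $J$ and $\mu$ have no zeros in $T_{r_2}$.}
\end{itemize}

\begin{thm}\label{main thm}
Assume {\rm(H)}. If $\omega$ is not a Fubini--Study form, then
\[
0<\limsup_{j\to\infty}\Bigl(\frac{|a_j(z)|}{j!}\Bigr)^{1/j}<\infty\qquad\text{for almost every }z\in\PP^n .
\]
\end{thm}

\begin{rem}\label{examples}
Hypothesis {\rm(H)} puts no restriction on the size of $\Phi$ or of the curvature. Let $\mu=J$. If $\Phi$ extends to $T_{\pi/2}$, then {\rm(H)} holds with $r_2$ small. This covers every finite sum of spherical harmonics, and these are $C^\infty$ dense among K\"ahler potentials. By Lemma \ref{lem:harmonics}, {\rm(H)} also holds, with $r_1=r_2>\pi/4$, whenever the $m$-th spherical harmonic components of $\Phi$ and $\log J$ have norm $O(\theta^m)$ for some $\theta<\sqrt2-1$.
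\end{rem}

Since a Gevrey bound of order less than one is incompatible with the conclusion of Theorem \ref{main thm}, we obtain at once a strong form of the Lu--Tian conjecture in this class.

\begin{corr}\label{cor:LT}
Let $\mu=J$ and assume {\rm(H)}. The following are equivalent.
\begin{enumerate}
\item $\omega$ is a Fubini--Study form.
\item The Szeg\H{o} kernel of the unit circle bundle has no logarithmic term.
\item At each point of a set of positive measure, $\sum a_j(z)k^{-j}$ converges for some $k>0$.
\item There are $C>0$ and $\sigma<1$ such that $|a_j|\leq C^{j+1}j!^{\sigma}$ for all $j$.
\end{enumerate}
\end{corr}

The freedom in the choice of $\mu$ gives the corresponding case of Ramadanov's conjecture.

\begin{corr}\label{cor:Ram}
Let $\Omega=\{Q<1\}\subset\CC^N$, a strictly pseudoconvex circular domain, and assume {\rm(H)} with $\mu=e^{-N\Phi}$. If the coefficient of the logarithmic term in the Bergman kernel of $\Omega$ vanishes to infinite order on $\partial\Omega$, then $\Omega$ is a linear image of the unit ball.
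\end{corr}

\begin{rem}
We do not prove either conjecture in full. A general real analytic metric extends only to a thin tube, and we do not know how to treat that case. The inequality $r_1+r_2>\pi/2$ is used only once, to choose the number $\rho$ in \eqref{choice of rho}.
\end{rem}

Let us describe the proof. The Bergman kernel computes the character of $GL(N,\CC)$ on $H_k$, whose Taylor coefficients at the identity are polynomials in $k$. If the $a_j$ grow less than factorially, the truncated expansion $u_k$ computes the same character, with an error smaller than every exponential. This is a linear equation for $u_k-K_k$. Writing the weight as a superposition of Fubini--Study weights, we put it in the form $\cA_k(u_k-K_k)\approx0$, where $\cA_k$ acts on the variable $y$ alone. On half-densities, $\cA_k$ is a normal operator whose adjoint acts on $x$ alone. Its kernel is therefore invariant under the unitary group, and it must be trivial. It follows that $u_k$ is almost a polynomial of degree $k$ in $x$, and an interpolation argument in $k$ shows that $Q$ is a Hermitian form.

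Several ingredients are borrowed. The formal normality of holomorphic differential operators on half-densities is classical in the representation theory of complex groups, and is central to the work of Etingof, Frenkel and Kazhdan \cite{EFK}. Our superposition is an elementary relative of Helgason's theory of Poisson transforms \cite{He08}. Lemma \ref{lem:harmonics} is an explicit case of a theorem of Boutet de Monvel \cite{BdM78}. The coefficients are estimated through the recursion of Charles \cite{Ch03}, as in \cite{HX21,XX24}.

Section \ref{Sec tools} develops the harmonic analysis on Grauert tubes, including the injectivity theorem. In Section \ref{Sec amplitude} we estimate the Bergman coefficients in the tube and prove the character identity. Theorem \ref{main thm} is proved in Section \ref{Sec proof}, and Corollary \ref{cor:Ram} in Appendix \ref{Appendix}.

\section{Harmonic analysis tools on Grauert tubes}\label{Sec tools}

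\subsection{Moderate and negligible sequences}

We regard $T_r$ as a connected open subset of $(\CC^N\setminus\{0\})^2$. For integers $a,b$, let $\OO^{a,b}(r)$ be the space of sesquiholomorphic functions on $T_r$ with $F(\lambda x,\lambda'y)=\lambda^a\overline{\lambda'}^{\,b}F(x,y)$. We set
\[
\|F\|_{r'}=\sup\{|F(x,y)|:x,y\in S,\ d(x,y)<r'\},\qquad \|F\|^2=\int_S|F(z,z)|^2dz .
\]
For $v\in\CC^N$ with $|v|\leq1$, let $D_v^m=\frac1{m!}(v\cdot\partial_x)^m$. This operator maps $\OO^{a,b}(r)$ to $\OO^{a-m,b}(r)$. For $r''<r'<r$, Cauchy's inequality gives
\begin{equation}\label{Cauchy}
\|D_v^mF\|_{r''}\leq C^{m+|a|}\|F\|_{r'},\qquad C=C(r',r'').
\end{equation}

A numerical sequence $c_k$ is \emph{moderate} if $c_k=O(e^{Ck})$ for some $C$, and \emph{negligible} if $c_k=O(e^{-\Lambda k})$ for every $\Lambda$. A sequence $F_k\in\OO^{a_k,b_k}(r)$, where always $|a_k|+|b_k|=O(k)$, is moderate or negligible \emph{in} $T_r$ if $\|F_k\|_{r'}$ is so for every $r'<r$.

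\begin{lem}\label{lem:propagation}
Let $F_k$ be moderate in $T_r$. Suppose that $F_k(z,z)$ is negligible for each $z$ in a subset of $S$ of positive measure, or that $\|F_k\|$ is negligible. Then $F_k$ is negligible in $T_r$.
\end{lem}

\begin{proof}
In the second case $\sum_ke^{2\Lambda k}|F_k(z,z)|^2$ is integrable for every $\Lambda$, so we are in the first case. The functions $k^{-1}\log|F_k|$ are plurisubharmonic in $(x,\overline y)$ and locally uniformly bounded above. If they do not tend to $-\infty$ locally uniformly, a subsequence converges in $L^1_{\rm loc}$ to a plurisubharmonic function $v\not\equiv-\infty$, by \cite[Theorem 3.2.12]{Ho94}. Outside a pluripolar set, $v$ is the upper limit of that subsequence \cite{BT82}. By homogeneity, a subset of positive measure of the diagonal is then pluripolar. This is impossible, since the diagonal is a maximal totally real subspace \cite{Sa76}.
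\end{proof}

\subsection{The complexified action of the linear group}

For $g,g'\in GL(N,\CC)$, put
\[
\pi(g,g')F(x,y)=F(gx,g'y).
\]
Let $\UU_r$ be the component of the identity in the open set $\{g:\max_zd(gz,z)<r\}$. It is stable under inversion. If $g\in\UU_\varepsilon$, the triangle inequality shows that $\pi(g,1)$ and $\pi(1,g)$ map $\OO^{a,b}(r)$ to $\OO^{a,b}(r-\varepsilon)$. They preserve moderate and negligible sequences, uniformly when $g$ and $g^{-1}$ stay bounded. For unitary $\kappa$, the operator $\pi(\kappa,\kappa)$ preserves $\OO^{a,b}(r)$ and all our norms.

\begin{lem}\label{lem:adjoint}
Let $h,h'\in\UU_r$.
\begin{enumerate}
\item If $F_1\in\OO^{a,b}(r)$ and $F_2\in\OO^{-a-N,-b-N}(r)$, then
\begin{align}
\int_SF_1(z,z)F_2(z,hz)\,dz&=\frac1{\overline{\det h}}\int_SF_1(z,h^{-1}z)F_2(z,z)\,dz,\label{adj y}\\
\int_SF_1(z,z)F_2(hz,z)\,dz&=\frac1{\det h}\int_SF_1(h^{-1}z,z)F_2(z,z)\,dz.\label{adj x}
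\end{align}
\item If $w\in\OO^{a,b}(r)$ and $a+b=-N$, then
\begin{equation}\label{normal kernel}
\int_Sw(z,hz)\,\overline{w(z,h'z)}\,dz=\frac1{\det h'\;\overline{\det h}}\int_Sw(h'^{-1}z,z)\,\overline{w(h^{-1}z,z)}\,dz .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
If $f$ is continuous and $f(\lambda z)=|\lambda|^{-2N}f(z)$, a linear change of variables gives
\begin{equation}\label{change}
\int_Sf(gz)\,dz=|\det g|^{-2}\int_Sf(z)\,dz .
\end{equation}
Hence, for $F\in\OO^{-N,-N}(r')$ and $g,g'$ near the identity,
\[
\int_SF(gz,g'z)\,dz=(\det g\;\overline{\det g'})^{-1}\int_SF(z,z)\,dz,
\]
because both sides are sesquiholomorphic in $(g,g')$ and agree for $g=g'$. Taking $F(x,y)=F_1(x,y)F_2(x,hy)$ and $(g,g')=(1,h^{-1})$, we get \eqref{adj y} for $h$ near the identity. It extends to $\UU_r$ by analytic continuation. The proof of \eqref{adj x} is the same.

Both sides of \eqref{normal kernel} are sesquiholomorphic in $(h',h)\in\UU_r\times\UU_r$. For $h=h'$ the identity is \eqref{change} with $f(z)=|w(h^{-1}z,z)|^2$.
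\end{proof}

\subsection{Superpositions of Fubini--Study weights}

Given $0<\rho<\pi/2$, we set
\begin{equation}\label{h xi}
\sigma=\tan\Bigl(\frac\pi4+\frac\rho2\Bigr),\qquad t=\sigma^2-1,\qquad h_\xi z=z+t\langle z,\xi\rangle\xi,\quad \xi\in S .
\end{equation}
The matrix $h_\xi$ is positive definite and $\det h_\xi=\sigma^2$. For $z\in S$ and $u=|\langle z,\xi\rangle|^2$, we have
\begin{equation}\label{angle}
\langle z,h_\xi z\rangle=1+tu,\qquad \tan d(h_\xi z,z)=\frac{t\sqrt{u(1-u)}}{(1-u)+\sigma^2u}\leq\frac t{2\sigma}=\tan\rho,
\end{equation}
with equality for some $u$. In particular, $h_\xi\in\UU_r$ for every $r>\rho$.

Recall that $L^2(\PP^n)=\bigoplus_{m\geq0}V_m$, where $V_m$ consists of the harmonic polynomials of bidegree $(m,m)$ divided by $|z|^{2m}$. Each $V_m$ is irreducible under $U(N)$, and $\dim V_m$ grows polynomially in $m$. We write $F^{(m)}$ for the component in $V_m$ of $F(z,z)$.

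\begin{lem}\label{lem:harmonics}
If $F\in\OO^{0,0}(r)$, $\rho<r'<r$, and $Y\in V_m$, then
\[
\|F^{(m)}\|\leq(\dim V_m)^{1/2}\sigma^{-m}\|F\|_{r'},\qquad \|Y\|_\rho\leq(\dim V_m)^{1/2}\sigma^m\|Y\| .
\]
\end{lem}

\begin{proof}
Define $\tau(g)$ on $V_m$ by $\tau(g)Y(z)=Y(gz,(g^*)^{-1}z)$; it is holomorphic in $g$. Let $g_0=\diag(\sigma,1,\dots,1)$. Then $\tau(g_0)$ is self-adjoint with norm $\sigma^m$, attained on $(z_1\overline z_2)^m/|z|^{2m}$.

Let $g=\kappa\diag(\sigma',1,\dots,1)$ with $\kappa\in U(N)$ and $1\leq\sigma'\leq\sigma$. By \eqref{angle}, $d(gz,(g^*)^{-1}z)\leq\rho$ for all $z$. The component in $V_m$ of $F(gz,(g^*)^{-1}z)$ is holomorphic in $g$ near this connected set of matrices. It equals $\tau(g)F^{(m)}$ for unitary $g$, and hence for all of them. Thus $\|\tau(g_0)\tau(\kappa)F^{(m)}\|\leq\|F\|_{r'}$. By Schur orthogonality, the average over $\kappa$ of the square of the left side is at least $\sigma^{2m}\|F^{(m)}\|^2/\dim V_m$. This proves the first inequality.

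Up to scalars, each pair in $T_\rho$ has the form $(gz,(g^*)^{-1}z)$ with $g$ as above. The second inequality follows, since $\sup_S|Y'|\leq(\dim V_m)^{1/2}\|Y'\|$ for $Y'\in V_m$.
\end{proof}

Let $G_k^0(x,y)=\langle x,y\rangle^{-k-N}$. For a function $\nu$ on $\PP^n$, we define
\[
\cM_k\nu(z)=\int_SG_k^0(z,h_\xi z)\,\nu(\xi)\,d\xi=\int_S\bigl(1+t|\langle z,\xi\rangle|^2\bigr)^{-k-N}\nu(\xi)\,d\xi,\qquad z\in S .
\]

\begin{lem}\label{lem:multiplier}
The operator $\cM_k$ acts on $V_m$ as a real scalar $\lambda_{m,k}$, and $0<\lambda_{0,k}\leq1$. For each $0<\theta<\tan(\rho/2)$ there is $c>0$ such that
\[
|\lambda_{m,k}|\geq c\,\sigma^{-2k}\theta^m\qquad\text{for all }m,k\geq0 .
\]
\end{lem}

\begin{proof}
The zonal function of $V_m$ is the Jacobi polynomial $P_m^{(n-1,0)}(2u-1)$, whose value at $u=1$ is $\binom{m+n-1}m$; see \cite{Fo75}. The variable $u=|\langle z,\xi\rangle|^2$ has distribution $n(1-u)^{n-1}du$. Hence the kernel $f(u)$ acts on $V_m$ by
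\[
\frac n{\binom{m+n-1}m}\int_0^1f(u)P_m^{(n-1,0)}(2u-1)(1-u)^{n-1}du=\frac n{m!\binom{m+n-1}m}\int_0^1f^{(m)}(u)\,u^m(1-u)^{m+n-1}du,
\]
where we used Rodrigues' formula. For $f(u)=(1+tu)^{-k-N}$, this gives
\[
(-1)^m\lambda_{m,k}=n\,\frac{\binom{m+k+n}m}{\binom{m+n-1}m}\int_0^1\Bigl(\frac{tu(1-u)}{1+tu}\Bigr)^m\frac{(1-u)^{n-1}}{(1+tu)^{k+N}}\,du .
\]
The ratio of binomials is at least $1$, and $1+tu\leq\sigma^2$. At $u=1/(1+\sigma)$, the expression in large parentheses equals $(\sigma-1)/(\sigma+1)=\tan(\rho/2)$. It therefore exceeds $\theta$ on a fixed interval, and the bound follows.
\end{proof}

We draw two consequences. The first represents the weight.

\begin{prop}\label{prop:superposition}
Suppose that $\Phi$ and $\mu$ extend to $T_{r_1}$, and that $\rho>\pi/2-r_1$. Then there are real functions $\nu_k\in L^2(\PP^n)$ with $e^{-k\Phi}\mu=\cM_k\nu_k$, such that $\|\nu_k\|$ and $1/\int_S\nu_k\,d\xi$ are moderate.
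\end{prop}

\begin{proof}
Choose $r<r_1$ and $\theta$ with $\tan(\pi/4-r/2)<\theta<\tan(\rho/2)$. The sequence $F_k=e^{-k\Phi}\mu$ is moderate in $T_{r_1}$. Lemma \ref{lem:harmonics}, with $r$ in place of $\rho$, gives
\[
\|F_k^{(m)}\|\leq Ce^{Ck}(\dim V_m)^{1/2}\tan^m(\pi/4-r/2).
\]
By Lemma \ref{lem:multiplier}, the series $\nu_k=\sum_m\lambda_{m,k}^{-1}F_k^{(m)}$ converges in $L^2$ and has moderate norm. Finally, $\int\nu_k=\lambda_{0,k}^{-1}\int F_k\geq C^{-1}e^{-Ck}$.
\end{proof}

\begin{prop}\label{prop:cyclic}
Let $v_k\in\OO^{k,k}(r)$ be moderate. If $\int_Sv_k(gz,z)\,dz$ is negligible, uniformly for $g$ in a neighborhood of the identity, then $v_k$ is negligible in $T_r$.
\end{prop}

\begin{proof}
Take $\rho<r$ so small that all $h_\xi^{-1}$ lie in the given neighborhood. Since $G_k^0(z,z)=1$ on $S$, formula \eqref{adj x} gives $\int_Sv_k(h_\xi^{-1}z,z)\,dz=\sigma^2\cM_kv_k(\xi)$. Thus $\|\cM_kv_k\|$ is negligible. By Lemma \ref{lem:multiplier}, $\sum_{m\leq\Lambda k}\|v_k^{(m)}\|$ is negligible for each fixed $\Lambda$.

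Lemma \ref{lem:harmonics}, applied to $v_k/\langle x,y\rangle^k$, bounds the sum over $m>\Lambda k$ by $Ce^{(C-c\Lambda)k}$, where $C,c>0$ do not depend on $\Lambda$. Hence $\|v_k\|$ is negligible, and Lemma \ref{lem:propagation} applies.
\end{proof}

\subsection{Normality and injectivity}

Let $\nu_k$ be real functions on $\PP^n$ such that $\|\nu_k\|$ and $1/\int_S\nu_k\,d\xi$ are moderate. We consider the operators
\begin{equation}\label{def A}
\cA_kF(x,y)=\int_SF(x,h_\xi^{-1}y)\,\nu_k(\xi)\,d\xi,\qquad \cA_k^\dagger F(x,y)=\int_SF(h_\xi x,y)\,\nu_k(\xi)\,d\xi .
\end{equation}
For $r>\rho$, they map $\OO^{a,b}(r)$ to $\OO^{a,b}(r-\rho)$ and preserve moderate sequences. The operator $\cA_k$ commutes with $\pi(g,1)$ and with $D_v^m$, while $\cA_k^\dagger$ commutes with $\pi(1,g)$.

Suppose that $w\in\OO^{a,b}(r)$ and $a+b=-N$. We take $h=h_\xi^{-1}$ and $h'=h_{\xi'}^{-1}$ in \eqref{normal kernel}, and integrate against $\nu_k(\xi)\nu_k(\xi')$. This gives the normality relation
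\begin{equation}\label{normality}
\|\cA_kw\|=\sigma^2\|\cA_k^\dagger w\| .
\end{equation}
The following theorem is the main tool of the paper.

\begin{thm}\label{thm:injective}
Let $r>\rho$, and let $w_k\in\OO^{a_k,b_k}(r)$ be moderate, with $a_k+b_k=-N$. If $\|\cA_kw_k\|$ is negligible, then $w_k$ is negligible in $T_r$.
\end{thm}

\begin{proof}
$\bullet$ \emph{The kernel is invariant.} Let $\mathcal N$ be the set of all sequences satisfying the hypotheses, with the given degrees. Fix $\varepsilon>0$ with $2\varepsilon<r-\rho$. Let $(w_k)\in\mathcal N$, and let $\kappa_k$ be any sequence in $U(N)\cap\UU_\varepsilon$.

By Lemma \ref{lem:propagation}, $\cA_kw_k$ is negligible in $T_{r-\rho}$. Put $w_k'=\pi(\kappa_k,1)w_k$, which is moderate in $T_{r-\varepsilon}$. Then $\cA_kw_k'=\pi(\kappa_k,1)\cA_kw_k$ is negligible on the diagonal. By \eqref{normality} and Lemma \ref{lem:propagation}, $\cA_k^\dagger w_k'$ is negligible in $T_{r-\rho-\varepsilon}$. Consequently
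\[
\cA_k^\dagger\pi(\kappa_k,\kappa_k)w_k=\pi(1,\kappa_k)\cA_k^\dagger w_k'
\]
is negligible on the diagonal. Using \eqref{normality} once more, we see that $(\pi(\kappa_k,\kappa_k)w_k)\in\mathcal N$.

Every unitary matrix is a product of a bounded number of elements of $U(N)\cap\UU_\varepsilon$. The conclusion therefore holds for an arbitrary sequence $\kappa_k\in U(N)$. In other words,
\begin{equation}\label{uniform in kappa}
\sup_{\kappa\in U(N)}\|\pi(\kappa^{-1},\kappa^{-1})\,\cA_k\,\pi(\kappa,\kappa)w_k\|\quad\text{is negligible.}
\end{equation}

$\bullet$ \emph{The average is a scalar.} At $(z,z)$, $z\in S$, the function in \eqref{uniform in kappa} takes the value $\int_Sw_k(z,h_{\kappa\xi}^{-1}z)\nu_k(\xi)\,d\xi$. Its average over $\kappa$ is
\[
\Bigl(\int_S\nu_k\,d\xi\Bigr)\int_Sw_k(z,h_\eta^{-1}z)\,d\eta .
\]
With $t'=t/\sigma^2$ and $\eta^\perp=\eta-\langle\eta,z\rangle z$, we have
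\[
h_\eta^{-1}z=\bigl(1-t'|\langle z,\eta\rangle|^2\bigr)z-t'\langle z,\eta\rangle\eta^\perp .
\]
The measure $d\eta$ is invariant under the rotations $\eta^\perp\mapsto e^{i\alpha}\eta^\perp$ that fix $\langle z,\eta\rangle$. Under these, the point $h_\eta^{-1}z$ describes the boundary of a complex disc lying within distance $\rho$ of $z$. By the mean value property and homogeneity,
\[
\int_Sw_k(z,h_\eta^{-1}z)\,d\eta=w_k(z,z)\int_S\bigl(1-t'|\langle z,\eta\rangle|^2\bigr)^{b_k}d\eta .
\]
The last integral does not depend on $z$ and is at least $\sigma^{-2|b_k|}$. Since $1/\int\nu_k$ is moderate, \eqref{uniform in kappa} implies that $\|w_k\|$ is negligible. Lemma \ref{lem:propagation} completes the proof.
\end{proof}

\section{The amplitude of the approximate Bergman kernel}\label{Sec amplitude}

In this section we only assume that $\Phi$ and $\mu$ extend to some tube $T_{r_2}$ in which $J$ and $\mu$ have no zeros. This holds for all real analytic data. We write $Q(x,y)=\langle x,y\rangle e^{\Phi(x,y)}$.

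\subsection{Estimating the Bergman coefficients in the tube}

The factorial bound is known near the diagonal. We need it in the whole tube, so we include a proof.

\begin{prop}\label{prop:upper}
Each $a_j$ extends to $T_{r_2}$. For every $r<r_2$ there is $C>0$ such that $\|a_j\|_r\leq C^{j+1}j!$ for all $j$.
\end{prop}

\begin{proof}
\textbf{Step 1.} We work in an affine chart, with holomorphic coordinates $(x,\eta)$ where $\eta=\overline y$. Let $\psi(x,\eta)$ be a branch of $\log Q$, and let $\widetilde\mu(x,\eta)$ be the extension of the density of $\mu\,dz$ with respect to the Lebesgue measure $L(dp)$. Put
\[
f(p,q)=\psi(x+p,\eta+q)-\psi(x+p,\eta)-\psi(x,\eta+q)+\psi(x,\eta).
\]
For $\eta=\overline x$, we apply the local reproducing property \cite{BBS08} to $e^{k\psi(\cdot,\overline x)}$. This gives the identity of asymptotic series
\begin{equation}\label{Charles}
\sum_{j\geq0}k^{n-j}\int e^{-kf(p,\overline p)}\,a_j(x,\eta+\overline p)\,\widetilde\mu(x+p,\eta+\overline p)\,L(dp)\sim1,
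\end{equation}
where the integrals are over a small ball. This is the recursion of \cite{Ch03}; compare \cite[Section 3]{HX21} and \cite[Section 3.1]{XX24}.

Since $f$ vanishes for $p=0$ and for $q=0$, we can write $f=\vartheta(p,q)\cdot q$ with $\vartheta=\int_0^1\partial_qf(p,\tau q)\,d\tau$ and $\vartheta(0,q)=0$. The matrix $\partial_p\vartheta(0,0)$ is the mixed Hessian of $\psi$, so $(\vartheta,q)$ are local holomorphic coordinates. Let
\[
b(\vartheta,q)=\widetilde\mu(x+p,\eta+q)\det(\partial p/\partial\vartheta).
\]
Analytic stationary phase in these coordinates \cite[Chapter 2]{Sj82} turns \eqref{Charles} into
\begin{equation}\label{recursion}
\begin{gathered}
\pi^nb(0,0)\,a_0=1,\qquad a_j(x,\eta)=-\sum_{l=1}^jL_l\bigl[a_{j-l}(x,\eta+\cdot)\bigr]\quad(j\geq1),\\
L_lv=\frac1{b(0,0)}\sum_{|\alpha|=l}\frac1{\alpha!}\,\partial_q^\alpha\bigl(v(q)\,\partial_\vartheta^\alpha b\bigr)(0,0).
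\end{gathered}
\end{equation}
These formulas make sense, and are holomorphic in $(x,\eta)$, wherever $J\mu\neq0$. They extend $a_j$ to the part of $T_{r_2}$ that lies in the chart. That part, and its intersection with the part in any other affine chart, is the complement of an analytic subset of the tube and so is connected. Hence the extensions agree.

\textbf{Step 2.} Fix a point $(x_0,\eta_0)$ of the tube and a small $\delta_0>0$. For $(x,\eta)$ near this point, Cauchy's inequalities give
\[
|L_lv|\leq C^l(l/\delta)^l\sup_{|q|_\infty\leq\delta}|v(q)|,\qquad l\geq1,\quad 0<\delta\leq\delta_0 .
\]
Let $M_j(\delta)$ be the supremum of $|a_j|$ for $|x-x_0|_\infty\leq\delta_0$ and $|\eta-\eta_0|_\infty\leq\delta_0-\delta$. We claim that
\[
M_j(\delta)\leq M_0(0)\,(2C)^j(j/\delta)^j .
\]
This is clear for $j=0$. Assuming it for smaller indices, we apply the estimate for $L_l$ with radius $\delta l/j$ and obtain from \eqref{recursion}
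\[
M_j(\delta)\leq\sum_{l=1}^jC^l\Bigl(\frac j\delta\Bigr)^lM_{j-l}\Bigl(\frac{\delta(j-l)}j\Bigr)\leq M_0(0)\,(2C)^j\Bigl(\frac j\delta\Bigr)^j\sum_{l=1}^j2^{-l}.
\]
The claim follows. Since $j^j\leq e^jj!$, a covering argument finishes the proof.
\end{proof}

We define the approximate Bergman kernel by
\begin{equation}\label{def u}
u_k(x,y)=Q(x,y)^k\sum_{j=0}^ka_j(x,y)\,k^{n-j}\ \in\ \OO^{k,k}(r_2).
\end{equation}
It is moderate by Proposition \ref{prop:upper}. The true kernel $K_k$ is moderate as well, by \eqref{expansion} and the Cauchy--Schwarz inequality.

\subsection{The character identity}

Let $\chi_k(g)$ be the trace of $f\mapsto f\circ g$ on $H_k$. Expanding $K_k$ in an orthonormal basis, we find
\begin{equation}\label{true character}
\int_SK_k(gz,z)\,e^{-k\Phi}\mu\,dz=\chi_k(g).
\end{equation}
The generating function $\sum_k\chi_k(g)\lambda^k=\det(1-\lambda g)^{-1}$ gives
\begin{equation}\label{polynomial character}
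\chi_k(1+\tau X)=\sum_{m\geq0}\binom{k+n}{m+n}\chi_m(X)\,\tau^m .
\end{equation}
Each Taylor coefficient is thus a polynomial in $k$.

\begin{prop}\label{prop:character}
Suppose that $a_j/j!$ is negligible in $T_{r_2}$, as a sequence in $j$. Then
\[
\int_S(u_k-K_k)(gz,z)\,e^{-k\Phi}\mu\,dz
\]
is negligible, uniformly for $g$ in a neighborhood of the identity.
\end{prop}

\begin{proof}
Fix $r<r_2$. Choose $\tau_0>0$ so small that, for $\|X\|\leq1$, $|\tau|\leq2\tau_0$ and $z\in S$, we have $(z+\tau Xz,z)\in T_r$ and
\[
\Psi(\tau,z)=\log\frac{Q(z+\tau Xz,z)}{Q(z,z)}
\]
is defined, with $|\Psi|\leq1$ and $\Psi(0,z)=0$. Let $c_{m,l,j}$ be the coefficient of $\tau^m$ in
\[
\frac1{l!}\int_S\Psi(\tau,z)^l\,a_j(z+\tau Xz,z)\,\mu\,dz .
\]
Then $c_{m,l,j}=0$ for $l>m$, and $|c_{m,l,j}|\leq C(2\tau_0)^{-m}\|a_j\|_r/l!$. The coefficient of $\tau^m$ in $\int_Su_k(z+\tau Xz,z)e^{-k\Phi}\mu\,dz$ is
\begin{equation}\label{approx coefficient}
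\sum_{j\leq k}\ \sum_{l\leq m}c_{m,l,j}\,k^{n-j+l}.
\end{equation}

For sesquiholomorphic $F$, the coefficient of $\tau^m$ in $F(z+\tau Xz,z)$ is obtained by applying a fixed differential operator of order $m$ to $F(z,z)$. Since \eqref{expansion} holds in $C^m$, we deduce from \eqref{true character} and \eqref{polynomial character} that, for fixed $m$,
\[
\binom{k+n}{m+n}\chi_m(X)\sim\sum_{p\geq-m}k^{n-p}\sum_{j-l=p}c_{m,l,j}.
\]
The left side is a polynomial in $k$. Hence the inner sums vanish for $p>n$, and for $k\geq n$ the left side is exactly the sum of the terms with $j-l\leq k$. Its difference from \eqref{approx coefficient} involves only indices with $k<j\leq k+m$, and is bounded by
\begin{equation}\label{difference}
C(2\tau_0)^{-m}k^ne^k\sum_{k<j\leq k+m}\|a_j\|_r\,k^{-j}.
\end{equation}

Fix $\Lambda>0$, and let $m\leq\Lambda k$. For every $\varepsilon>0$, the hypothesis gives
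\[
\|a_j\|_r\,k^{-j}\leq C_\varepsilon(\varepsilon j/k)^j\leq C_\varepsilon\bigl(\varepsilon(\Lambda+1)\bigr)^j
\]
for the indices in \eqref{difference}. So the terms with $m\leq\Lambda k$ make a negligible contribution when $|\tau|\leq\tau_0$. As $u_k-K_k$ is moderate, Cauchy's inequality bounds the contribution of the terms with $m>\Lambda k$ by $Ce^{Ck}2^{-\Lambda k}$, where $C$ does not depend on $\Lambda$. All the estimates are uniform in $X$, and $\Lambda$ is arbitrary. This proves the proposition.
\end{proof}

\section{Approximate polynomiality and proof of Theorem \ref{main thm}}\label{Sec proof}

We now assume (H). The upper bound in Theorem \ref{main thm} is contained in Proposition \ref{prop:upper}. Suppose that the upper limit in the theorem vanishes on a set of positive measure. By Proposition \ref{prop:upper} and Lemma \ref{lem:propagation},
\begin{equation}\label{subfactorial}
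a_j/j!\quad\text{is negligible in }T_{r_2}.
\end{equation}
We must show that $Q$ is a Hermitian form.

\subsection{The approximate kernel is almost a polynomial}

\begin{prop}\label{prop:polynomial}
Assume {\rm(H)} and \eqref{subfactorial}. Then $D_v^mu_k(z,z)$ is negligible, uniformly for $z\in S$, $|v|\leq1$ and $k<m\leq4k$.
\end{prop}

\begin{proof}
By (H), we can choose $\rho$ with
\begin{equation}\label{choice of rho}
\frac\pi2-r_1<\rho<r_2 .
\end{equation}
Let $\nu_k$ be given by Proposition \ref{prop:superposition}, let $\cA_k$ be as in \eqref{def A}, and put $R_k=u_k-K_k$. For $g$ near the identity, we apply \eqref{adj y} with $F_1=\pi(g,1)R_k$ and $F_2=G_k^0$ to get
\begin{align*}
\int_SR_k(gz,z)\,e^{-k\Phi}\mu\,dz&=\int_S\nu_k(\xi)\int_SR_k(gz,z)\,G_k^0(z,h_\xi z)\,dz\,d\xi\\
&=\sigma^{-2}\int_S(\cA_kR_k)(gz,z)\,dz .
\end{align*}
Propositions \ref{prop:character} and \ref{prop:cyclic} now show that $\cA_kR_k$ is negligible in $T_{r_2-\rho}$.

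Let $v_k$ be any sequence in the closed unit ball. Since $K_k$ is a polynomial of degree $k$ in $x$, we have
\[
w_k:=D_{v_k}^{2k+N}R_k=D_{v_k}^{2k+N}u_k\ \in\ \OO^{-k-N,\,k}(r_2).
\]
The two degrees add up to $-N$. By \eqref{Cauchy}, $w_k$ is moderate and $\cA_kw_k=D_{v_k}^{2k+N}\cA_kR_k$ is negligible. Theorem \ref{thm:injective} shows that $w_k$ is negligible in $T_{r_2}$. Differentiating $2k-N$ more times and using \eqref{Cauchy} again, we see that $D_v^{4k}u_k(z,z)$ is negligible, uniformly for $z\in S$ and $|v|\leq1$.

To lower the order, we use homogeneity. For small $\alpha$ and $\tau$,
\[
u_k(z+\alpha z+\tau v,z)=\sum_{m\geq0}(1+\alpha)^{k-m}\tau^mD_v^mu_k(z,z).
\]
Taking the terms of total degree $4k$ in $(\alpha,\tau)$ gives
\[
D_{\alpha z+\tau v}^{4k}u_k(z,z)=\sum_{m=0}^{4k}\binom{k-m}{4k-m}\alpha^{4k-m}\tau^mD_v^mu_k(z,z).
\]
The left side is uniformly negligible for $|\alpha|=|\tau|=1/2$. For $m>k$, the binomial coefficient is a nonzero integer. The proposition follows from Cauchy's inequality in $(\alpha,\tau)$.
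\end{proof}

\subsection{Completing the proof of Theorem \ref{main thm}}

Fix $z\in S$ and a unit vector $v$ with $v\cdot\partial Q(z)=0$. Then
\[
\varphi(\tau):=\log\frac{Q(z+\tau v,z)}{Q(z,z)}=c\tau^2+O(\tau^3),\qquad c=\frac{(v\cdot\partial)^2Q(z)}{2Q(z)}.
\]
We will show that $c=0$. For a large integer $q$, consider
\[
P_q(k)=\sum_{j=0}^qk^{q-j}\,[\tau^{8q}]\Bigl(e^{k\varphi(\tau)}a_j(z+\tau v,z)\Bigr),
\]
where $[\tau^m]$ denotes the coefficient of $\tau^m$. Since $\varphi$ vanishes to second order, $P_q$ is a polynomial in $k$ of degree at most $5q$. The coefficient of $k^{5q}$ is $a_0(z)c^{4q}/(4q)!$.

Let $k$ be an integer with $2q\leq k\leq7q$, so that $k<8q\leq4k$. By \eqref{def u},
\[
k^{-q}P_q(k)=k^{-n}Q(z)^{-k}D_v^{8q}u_k(z,z)-\sum_{q<j\leq k}k^{-j}\,[\tau^{8q}]\Bigl(e^{k\varphi(\tau)}a_j(z+\tau v,z)\Bigr).
\]
The first term on the right is negligible by Proposition \ref{prop:polynomial}. In the sum, Cauchy's inequality and \eqref{subfactorial} bound the $j$-th term by $C_\varepsilon e^{Cq}\varepsilon^j$ for every $\varepsilon>0$, with $C$ independent of $\varepsilon$. Hence
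\[
|P_q(k)|\leq(7q)^q\,\epsilon_q,\qquad k=2q,2q+1,\dots,7q,
\]
where $\epsilon_q$ is a negligible sequence in $q$.

The finite difference of order $5q$ of $P_q$ at these points is $(5q)!$ times the coefficient of $k^{5q}$. Therefore
\[
(4q)^q\,a_0(z)\,|c|^{4q}\leq\frac{(5q)!}{(4q)!}\,a_0(z)\,|c|^{4q}\leq2^{5q}(7q)^q\,\epsilon_q .
\]
Since $a_0(z)>0$, the sequence $|c|^{4q}$ is negligible, and so $c=0$.

We have shown that the symmetric bilinear form $(\partial_i\partial_jQ(z))$ vanishes on the hyperplane $\ker\partial Q(z)$. Euler's identity gives $\sum_iz_i\partial_i\partial_jQ=0$ and $z\cdot\partial Q=Q\neq0$. Thus $z$ lies in the kernel of the form and is transversal to that hyperplane, so $\partial_i\partial_jQ=0$ everywhere. As $Q$ is real, $\overline\partial_i\overline\partial_jQ=0$ as well. The functions $\partial_i\overline\partial_jQ$ are therefore constant, and by Euler's identity $Q=\sum(\partial_i\overline\partial_jQ)z_i\overline z_j$ is a Hermitian form. This completes the proof of Theorem \ref{main thm}. \qed

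\begin{proof}[Proof of Corollary \ref{cor:LT}]
If (1) holds, then $K_k=\binom{k+n}nQ^k$, which gives (2), (3) and (4). Condition (2) implies that $a_j=0$ for $j>n$, by \cite{LT04}. Hence each of (2), (3) and (4) makes the upper limit in Theorem \ref{main thm} vanish on a set of positive measure, and (1) follows.
\end{proof}

\appendix

\section{From the logarithmic term to the coefficients: proof of Corollary \ref{cor:Ram}}\label{Appendix}

Homogeneous polynomials of different degrees are orthogonal in $L^2(\Omega)$. For $f\in H_k$, integration in polar coordinates gives
\[
\int_\Omega|f|^2\,L(dz)=\frac{c_N}{k+N}\int_S|f|^2Q^{-k}e^{-N\Phi}\,dz,
\]
with $c_N>0$ depending only on $N$. Fix $z_0\in\partial\Omega$, and let $K_k$ be the kernel for $\mu=e^{-N\Phi}$. The Bergman kernel of $\Omega$ satisfies
\[
c_NK_\Omega(\sqrt\lambda z_0,\sqrt\lambda z_0)=\sum_{k\geq0}b_k\lambda^k,\qquad 0<\lambda<1,
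\]
where, with $a_{-1}=0$,
\[
b_k=(k+N)K_k(z_0,z_0)\sim\sum_{j\geq0}(a_j+Na_{j-1})(z_0)\,k^{N-j}.
\]
By Fefferman's expansion \cite{Fe74} and the hypothesis, $(1-\lambda)^{N+1}\sum b_k\lambda^k$ is smooth up to $\lambda=1$.

Suppose that the expansion of $b_k$ contains a negative power of $k$. Then
\[
b_k=p(k)+ck^{-l}+O(k^{-l-1}),
\]
where $p$ is a polynomial of degree at most $N$, $l\geq1$ and $c\neq0$. Put $f(\lambda)=\sum(b_k-p(k))\lambda^k$. Since $(1-\lambda)^{N+1}\sum p(k)\lambda^k$ is a polynomial, $(1-\lambda)^{N+1}f$ is smooth up to $\lambda=1$. Moreover $f=O(|\log(1-\lambda)|)$, so Taylor's formula shows that $f$ itself is smooth up to $\lambda=1$. This contradicts $f^{(l-1)}(\lambda)\sim c\,|\log(1-\lambda)|$.

It follows that $a_j=-Na_{j-1}$ for all $j>N$, at every point. The coefficients thus grow at most geometrically. By Theorem \ref{main thm}, $Q$ is a Hermitian form, and $\Omega$ is a linear image of the unit ball. \qed

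\end{document}
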